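\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\Me{\mathsf{M}_{\rm e}}
\def\eps{\varepsilon}
\def\dint{\textup{d}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bfseries Stability of intersection and proximity processes of flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating measure of a zonoid in $\RR^n$ depends H\"older continuously on the area measure of order $m$. Hug, Th\"ale and Weil proved this with the exponent $2^{1-m}/((n+1)(n+4))$ and deduced stability estimates for processes of hyperplanes and lines. It is shown that, for $m\ge2$, every exponent below $2/(m(n+2))$ is admissible and that no exponent above $2/(m(n-2))$ is. The proof rests on an estimate for support functions which holds with every exponent below $1/m$, and this range is optimal up to its endpoint. Corresponding bounds are derived for intersection and proximity processes. Finally, it is shown that for all $2\le k<n/2$ the intensity measure of the proximity process fails to determine a stationary Poisson $k$-flat process, even if the directional distribution has a smooth positive density.
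\end{abstract}

\section{Introduction}

This paper is concerned with the accuracy with which the directions of a random system of flats in $\RR^n$ can be recovered from the intersections of its members, or from the shortest connections between them. If $X$ is a weakly stationary hyperplane process, the intersections of $r$ of its hyperplanes form the {\it intersection process} $X_{(r)}$. If $X$ is a line process, the short common perpendiculars of its lines form the {\it proximity process}. Under a moment condition satisfied by Poisson processes, Hug, Th\"ale and Weil \cite{HTW} showed that either derived process determines the intensity and the directional distribution of $X$, and that it does so in a stable way.

Both estimates come from a theorem on zonoids. Let $Z_\mu$ be the zonoid generated by an even measure $\mu$ on the unit sphere, and let $S_m(Z_\mu,\cdot)$ be its area measure of order $m\in\{1,\ldots,n-1\}$. By \cite[Theorem 3.2]{HTW}, measures with bounded mass which are uniformly non-degenerate satisfy
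\begin{equation}\label{eq:main}
d_{BL}(\mu,\nu)\le c\,d_{BL}\big(S_m(Z_\mu,\cdot),S_m(Z_\nu,\cdot)\big)^{\alpha}
\end{equation}
with $\alpha=2^{1-m}/((n+1)(n+4))$, where $d_{BL}$ is the bounded Lipschitz distance. This exponent is a product of two factors. One comes from inverting the cosine transform \cite{BL,HS}, where any exponent below $2/(n+4)$ is available. The other comes from Schneider's stability version of the Aleksandrov--Fenchel--Jessen theorem \cite[Theorem 8.5.4]{Sch} and decays exponentially in $m$. For $m=n-1$, the second factor can be replaced by $1/n$, see \cite{HS}, and a recent result of B\"or\"oczky, Machado and Ramos \cite{BMR} gives $1/(n-1)$. In this case, therefore, \eqref{eq:main} holds for $\alpha<2/((n-1)(n+4))$. We are not aware of a result which removes the exponential factor for intermediate orders.

Let $\alpha(m,n)$ be the supremum of the exponents for which \eqref{eq:main} holds. We prove that
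\begin{equation}\label{eq:range}
\frac{2}{m(n+2)}\le\alpha(m,n)\le\frac{2}{m(n-2)}\quad(2\le m\le n-1),\qquad\frac1n\le\alpha(1,n)\le\frac1{n-1}\,.
\end{equation}
Thus $\alpha(m,n)\sim 2/(mn)$ as $n\to\infty$, uniformly in $m\ge2$. The exact value for fixed $n$ is not determined here. The main step, on the other hand, has the optimal exponent up to the endpoint: for $m\ge2$, the $L^m$-distance of the support functions of $Z_\mu$ and $Z_\nu$ is bounded by any power below $1/m$ of the distance of their area measures, and by no larger power.

Section \ref{sec:prel} collects notation and known facts. In Section \ref{sec:stab} we prove the lower bounds in \eqref{eq:range} and their analogues for the Prohorov distance. The first ingredient is an energy estimate obtained by induction over projections. It is modelled on van Handel's treatment of zonoids \cite{vH} and on the trickling down argument for spectral gaps \cite{Opp}. A related $L^1$-estimate for general convex bodies is due to Xiong and Zou \cite[Theorem 1.2]{XZ}. The energy estimate is then refined through finer and finer arrangements of hyperplanes. Here we borrow random nets from computational geometry \cite{HW} and the infimal convolution from the theory of viscosity solutions \cite{CIL}. Sections \ref{sec:int} and \ref{sec:prox} contain the applications to intersection and proximity processes. In the latter we also show that uniqueness fails for proximity processes of $k$-flats whenever $k\ge2$. This was known for $n<2(k+\lfloor k/2\rfloor)$, and the case $n=6$, $k=2$ was singled out as open in \cite{HTW}. The examples which give the upper bounds are constructed in the appendix.

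\section{Preliminaries}\label{sec:prel}

\paragraph{General notation.} For a linear subspace $V\subset\RR^n$, we write $\SS_V$ for its unit sphere, $\sigma_V$ for the spherical Lebesgue measure on $\SS_V$, and $x|V$ for the orthogonal projection of $x$ to $V$. The Grassmannian $G(n,k)$ carries the invariant probability measure $\nu_k$. Spheres and Grassmannians are equipped with invariant Riemannian metrics. The volume of the parallelepiped spanned by $u_1,\ldots,u_j$ is $\nabla_j(u_1,\ldots,u_j)$, with $\nabla_0=1$. {\it Homogeneous} means positively homogeneous of degree one, and $[j]$ indicates that an argument is repeated $j$ times.

\paragraph{Distances between measures.} Let $\|f\|_{BL}$ be the sum of the supremum norm and the Lipschitz constant of $f$. For finite measures $\mu,\nu$, the distance $d_{BL}(\mu,\nu)$ is the supremum of $|\int f\,\dint(\mu-\nu)|$ over $\|f\|_{BL}\le1$. The Prohorov distance $d_P(\mu,\nu)$ is the infimum of all $r>0$ such that $\mu(A)\le\nu(A^r)+r$ and $\nu(A)\le\mu(A^r)+r$ for all Borel sets $A$, where $A^r$ is the open $r$-neighbourhood of $A$. Both are bounded by the total variation norm $\|\mu-\nu\|_{TV}$. If the total masses lie between two positive constants, then
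\begin{equation}\label{eq:BLP}
d_{BL}(\mu,\nu)\le c\,d_P(\mu,\nu)\,,
\end{equation}
see \cite[Lemma 3.1]{HTW}.

\paragraph{Zonoids and area measures.} For a finite signed measure $\alpha$ on $\SS^{n-1}$, put
$$h_\alpha(x):=\frac12\int|\langle u,x\rangle|\,\alpha(\dint u)\,,\qquad x\in\RR^n\,.$$
If $\alpha\ge0$, this is the support function of the zonoid $Z_\alpha$. The class $\Me(\rho,R)$ consists of the even measures $\mu\ge0$ with $\mu(\SS^{n-1})\le R$ and $2h_\mu\ge\rho$ on $\SS^{n-1}$, where $0<\rho\le R$. Let $\Psi(\alpha_1,\ldots,\alpha_j)$ be the image of the measure $\nabla_j\cdot(\alpha_1\otimes\cdots\otimes\alpha_j)$ under the map $(u_1,\ldots,u_j)\mapsto u_1^\perp\cap\ldots\cap u_j^\perp\in G(n,n-j)$. It is symmetric and multilinear. With a constant $c_{n,m}>0$,
\begin{equation}\label{eq:area}
S_m(Z_\mu,\cdot)=c_{n,m}\int_{G(n,n-m)}\sigma_U(\cdot)\,\Psi(\mu[m])(\dint U)\,,
\end{equation}
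see \cite[Section 5.3]{Sch} or the proof of \cite[Theorem 4.4]{HTW}.

\paragraph{Mixed volumes.} We put $\Phi(\alpha_0,\ldots,\alpha_m):=\int\nabla_{m+1}\,\dint(\alpha_0\otimes\cdots\otimes\alpha_m)$. For non-negative measures this is a constant multiple of the mixed volume $V(Z_{\alpha_0},\ldots,Z_{\alpha_m},B^n[n-m-1])$, where $B^n$ is the unit ball. In particular, $\Phi(\alpha,\mu[m])$ is a constant multiple of $\int h_\alpha\,\dint S_m(Z_\mu,\cdot)$. The Aleksandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch} states that
\begin{equation}\label{eq:AF}
\Phi(\alpha,\beta,\alpha_2,\ldots,\alpha_m)^2\ge\Phi(\alpha,\alpha,\alpha_2,\ldots,\alpha_m)\,\Phi(\beta,\beta,\alpha_2,\ldots,\alpha_m)
\end{equation}
for non-negative measures. The difference of the two sides is unchanged if a multiple of $\beta$ is added to $\alpha$. Hence $\alpha$ may also be a signed measure with a bounded density with respect to $\beta$.

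\paragraph{Spherical harmonics.} Let $H^s$ denote the $L^2$-Sobolev spaces on the sphere. On spherical harmonics of even degree $j$, the map $\alpha\mapsto h_\alpha$ acts by a multiplier whose modulus is of order $(1+j)^{-(n+2)/2}$, see \cite{BL}. Therefore, for even $\alpha$, smooth $\phi$ and $s\ge0$,
\begin{equation}\label{eq:cos}
\Big|\int\phi\,\dint\alpha\Big|\le c\,\|\phi\|_{H^{(n+2)/2-s}}\,\|h_\alpha\|_{H^s}\,.
\end{equation}
Moreover, the functions $h_\alpha$ for which $\alpha$ has a smooth density are exactly the smooth even functions on $\SS^{n-1}$.

\paragraph{Processes of flats.} We use the terminology of \cite{HTW}. A process of $k$-flats is {\it weakly stationary} if its intensity measure is translation invariant. This measure is then described by an intensity $\gamma$ and a directional distribution $\QQ$ on $G(n,k)$. For lines and hyperplanes, $\QQ$ is regarded as an even measure on $\SS^{n-1}$. The process is {\it of type $(S_r)$} if its $r$th factorial moment measure is the $r$th power of its intensity measure. Every pair $(\gamma,\QQ)$ belongs to a stationary Poisson process, and Poisson processes are of type $(S_r)$ for all $r$.

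\section{Stability results}\label{sec:stab}

In this section, $1\le m\le n-1$ and $\mu,\nu\in\Me(\rho,R)$. We put
$$q:=n-m+1\,,\qquad\tau:=\mu-\nu\,,\qquad\xi:=\mu+\nu\,,\qquad h:=h_\tau\,,\qquad H:=h_\xi\,.$$
Then $h$ and $H$ are $R$-Lipschitz, and $\rho\le H\le R$ on $\SS^{n-1}$. Let $\eps>0$ be an upper bound for $d_{BL}(S_m(Z_\mu,\cdot),S_m(Z_\nu,\cdot))$. The letters $c,C$ denote positive constants, depending only on $n,\rho,R$, which may change from line to line. We may assume that $\eps$ is smaller than such a constant, since otherwise the theorems below are trivial.

\subsection{An energy estimate}

For $E\in G(n,q)$ and Lipschitz functions $f,g$ on $\SS_E$, let
$$\cE_E(f,g):=\int_{\SS_E}\big(\langle\grad f,\grad g\rangle-(q-1)fg\big)\,\dint\sigma_E\,,$$
with gradients taken on $\SS_E$. The operator $\Delta_{\SS_E}+q-1$ annihilates linear functions and maps $\frac12|\langle u,\cdot\rangle|$ to the measure $\|u|E\|\,\sigma_{E\cap u^\perp}$. Hence
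$$\cE_E(f,h_\alpha)=-\int\|u|E\|\int f\,\dint\sigma_{E\cap u^\perp}\,\alpha(\dint u)\,.$$
If $E=u_1^\perp\cap\ldots\cap u_{m-1}^\perp$, then $\nabla_m(u_1,\ldots,u_{m-1},u)=\nabla_{m-1}(u_1,\ldots,u_{m-1})\|u|E\|$. It follows that
\begin{equation}\label{eq:PhiE}
\Phi(\alpha,\beta,\delta_{u_1},\ldots,\delta_{u_{m-1}})=-c\,\nabla_{m-1}(u_1,\ldots,u_{m-1})\,\cE_E(h_\alpha,h_\beta)\,,
\end{equation}
and, by \eqref{eq:area}, that
\begin{equation}\label{eq:test}
\int f\,\dint\big(S_m(Z_\mu,\cdot)-S_m(Z_\nu,\cdot)\big)=-c\int\cE_E(f,h)\,\Pi'(\dint E)\,,\qquad\Pi':=\sum_{j=0}^{m-1}\Psi(\mu[j],\nu[m-1-j])\,.
\end{equation}
The measure $\Pi:=\Psi(\xi[m-1])$ satisfies $\Pi\le2^{m-1}\Pi'$. We define the {\it energy} of a Lipschitz function $f$ on $\SS^{n-1}$ by
$$D(f):=\int\|f\|_{H^1(\SS_E)}^2\,\Pi(\dint E)\,.$$

\begin{lemma}\label{lem:energy}
We have $D(h)\le C\eps$.
\end{lemma}

\begin{proof}
The numbers $a_j:=\Phi(\mu[j],\nu[m+1-j])$, $0\le j\le m+1$, lie between $c$ and $C$. Integrating $h_\mu$ and $h_\nu$ against the two area measures gives $a_{m+1}/a_1=1+O(\eps)$ and $a_m/a_0=1+O(\eps)$. By \eqref{eq:AF}, the ratios $r_j:=a_j/a_{j-1}$ are non-increasing. Since $r_1\cdots r_m$ and $r_2\cdots r_{m+1}$ are $1+O(\eps)$, so is $r_1/r_{m+1}$, and then so is every $r_j$. Hence $a_j=a_0+O(\eps)$, and multilinearity yields
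\begin{equation}\label{eq:small}
|\Phi(\tau,\xi[m])|+|\Phi(\tau,\tau,\xi[m-1])|\le C\eps\,.
\end{equation}

Let $g:=\dint\tau/\dint\xi$, so that $|g|\le1$. Let $(Y_0,\ldots,Y_m)$ be a random tuple whose distribution is proportional to $\nabla_{m+1}\cdot\xi^{\otimes(m+1)}$. For $0\le j\le m-1$, let $\cF_j$ be generated by $Y_0,\ldots,Y_{j-1}$, and put
$$M_j:=\EE[g(Y_m)\mid\cF_j]\,,\qquad N_j:=\EE[g(Y_{m-1})g(Y_m)\mid\cF_j]\,.$$
By \eqref{eq:small}, $|M_0|+|N_0|\le C\eps$. Fix $j\le m-2$ and condition on $\cF_j$. The pair $(Y_j,Y_m)$ is then exchangeable and distributed as $(Y_{m-1},Y_m)$. Conditional expectation of a function of $Y_m$ given $Y_j$ is therefore a self-adjoint contraction $\mathsf T$ on the $L^2$-space of the common marginal distribution. Inequality \eqref{eq:AF}, with $\beta=\xi$ and with $\delta_{Y_0},\ldots,\delta_{Y_{j-1}},\xi[m-1-j]$ as the remaining arguments, says that $\mathsf T\le0$ on functions of mean zero. On these functions we thus have $\mathsf T^2\le-\mathsf T$. Applied to $g-M_j$, this gives
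$$\EE[(M_{j+1}-M_j)^2\mid\cF_j]\le M_j^2-N_j\,.$$
Hence $\EE M_{j+1}^2-N_0\le2(\EE M_j^2-N_0)$, and so $\EE M_{m-1}^2\le C\eps$.

By \eqref{eq:PhiE}, the distribution of $E=Y_0^\perp\cap\ldots\cap Y_{m-2}^\perp$ is proportional to $-\cE_E(H,H)\,\Pi(\dint E)$, and $M_{m-1}$ equals $s_E:=\cE_E(h,H)/\cE_E(H,H)$. The number $-\cE_E(H,H)$ is a multiple of the second intrinsic volume of $Z_\xi|E$, so it lies between $c$ and $C$. Together with \eqref{eq:small}, this shows that
\begin{equation}\label{eq:two}
\int s_E^2\,\Pi(\dint E)\le C\eps\qquad\text{and}\qquad\int\cE_E(h,h)\,\Pi(\dint E)\le C\eps\,.
\end{equation}

Now fix $E$, and split an even function on $\SS_E$ as $f=\bar f+f^\circ$, where $\bar f$ is its mean. Then $\cE_E(f,f)=\cE_E(f^\circ,f^\circ)-a\bar f^2$ with $a=(q-1)\sigma_E(\SS_E)$. The first non-zero even eigenvalue of $-\Delta_{\SS_E}$ is $2q$, so $\cE_E(f^\circ,f^\circ)\ge c\|f^\circ\|_{H^1}^2$. For $f:=h-s_EH$ we have $\cE_E(f,H)=0$, that is, $a\bar f\bar H=\cE_E(f^\circ,H^\circ)$. Also $\cE_E(H^\circ,H^\circ)\le(1-c)a\bar H^2$, because $\cE_E(H,H)\le-c$. The Cauchy--Schwarz inequality gives $a\bar f^2\le(1-c)\cE_E(f^\circ,f^\circ)$, and therefore
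$$c\|f\|_{H^1(\SS_E)}^2\le\cE_E(f,f)=\cE_E(h,h)-s_E^2\,\cE_E(H,H)\,.$$
We integrate this with respect to $\Pi$ and use \eqref{eq:two} and $h=f+s_EH$.
\end{proof}

\subsection{Cells and barriers}

Lemma \ref{lem:energy} amounts to testing the area measures with $h$. This is wasteful, since $h$ can be very small and yet have a Lipschitz constant of order one. We shall construct test functions with smaller Lipschitz constants, by subtracting from $h$ superharmonic functions which dominate it on an arrangement of hyperplanes.

In this subsection, $m\ge2$ and the measures $\mu,\nu$ have finite support. We put
$$\lambda:=\log(1/\eps)\,,\qquad\kappa:=\eps^2\,,\qquad\theta:=\rho/(2R)\,,\qquad\Lambda_0:=\min\{\rho/2,1\}\,.$$
For a subspace $V\ne\{0\}$, let $\xi_V(\dint u):=\|u|V\|\,\xi(\dint u)$. The total mass of $\xi_V$ lies between $2\rho$ and $2R$. Define recursively
$$D_V(f):=\|f\|_{H^1(\SS_V)}^2\quad\text{if }\dim V=q\,,\qquad D_V(f):=\int D_{V\cap u^\perp}(f)\,\xi_V(\dint u)\quad\text{if }\dim V>q\,.$$
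Then $D_{\RR^n}=D$.

A finite family of linear hyperplanes of $V$, called {\it walls}, divides $V$ into open convex cones, called {\it cells}. We speak of a {\it $\Lambda$-dissection} if for each cell $P$ there are linear functions $\ell$ and $e$ on $V$, with $\|\grad e\|=1$, such that
$$h-\ell\text{ is $\Lambda$-Lipschitz on }\overline P\qquad\text{and}\qquad e(x)\ge\theta\|x\|\text{ for }x\in\overline P\,.$$

\begin{lemma}\label{lem:cut}
Let $\dim V>q$ and $\Lambda_0\eps\le\Lambda\le\Lambda_0$, and let $f$ be a Lipschitz function. Then there is a $\Lambda$-dissection of $V$ whose walls $V_i$ satisfy $\sum_iD_{V_i}(f)\le C\lambda\Lambda^{-1}D_V(f)$.
\end{lemma}

\begin{proof}
The sets $\{u:\langle u,x\rangle\langle u,y\rangle<0\}$, $x,y\in V$, form a class whose Vapnik--Chervonenkis dimension is bounded in terms of $n$. Draw $\lceil C\lambda/\Lambda\rceil$ independent points $u_i$ from the normalized measure $\xi_V$. By the net theorem \cite{HW}, with probability at least $3/4$ they meet every set of this class whose $\xi_V$-measure exceeds $\Lambda$. By Markov's inequality, the asserted bound holds for $V_i:=V\cap u_i^\perp$ with probability at least $1/2$. Fix a sample with both properties.

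Let $x,y$ lie in the same cell and in none of the hyperplanes $u^\perp$, $u\in\supp\xi_V$. The gradients of the restriction of $h$ to $V$ at $x$ and $y$ differ by at most $\xi_V(\{u:\langle u,x\rangle\langle u,y\rangle<0\})\le\Lambda$. The same is true for $H$. Let $\ell$ and $\ell'$ be the differentials of $h$ and $H$ at $y$. Then $h-\ell$ and $H-\ell'$ are $\Lambda$-Lipschitz on the closed cell. In particular, $\ell'(x)\ge(\rho-\Lambda)\|x\|$ there, and we can take $e:=\ell'/\|\grad\ell'\|$.
\end{proof}

In a cell $P$ of a dissection, the following {\it minimum principle} holds. If $v$ is homogeneous, continuous on $\overline P\setminus\{0\}$, superharmonic in $P$ and non-negative on $\partial P$, then $v\ge0$ in $P$. Indeed, if $-s:=\min v/e$ were negative, the non-negative superharmonic function $v+se$ would have an interior zero. It would then vanish identically, contrary to its boundary values.

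Let $\cG$ be the class of smooth homogeneous functions on $\RR^n\setminus\{0\}$ whose restriction to every linear subspace of dimension at least $q$ is superharmonic away from $0$. This is a rotation invariant convex cone containing the linear functions. A {\it barrier} is a non-negative function $U$ on $\SS^{n-1}$ together with a representation $U=G+a$, where $G\in\cG$ and $a\ge0$ is a constant. Its {\it cost} is
$$|U|:=a+\int_{\SS^{n-1}}U\,\dint\sigma_{\RR^n}\,.$$
Sums of barriers are barriers, and the cost is additive.

\begin{lemma}\label{lem:kernel}
There are barriers $U_y$, depending smoothly on $y\in\SS^{n-1}$, such that $|U_y|\le C$ and $U_y(x)\ge c(\|x-y\|+\kappa)^{3-q}$ for $x\in\SS^{n-1}$.
\end{lemma}

\begin{proof}
For $q\le3$ we take $U_y=1$. For $q\ge4$, let $\Gamma(z,s):=(\|z\|^2+\kappa^2s^2)^{1-q/2}$ and
$$K_y(x):=\int_0^\infty s^{q-2}\big(\Gamma(x-sy,s)+\Gamma(x+sy,s)-2\Gamma(sy,s)\big)\,\dint s\,.$$
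For $\|x\|\le1$ and $s\ge2$, the expression in brackets and its $x$-derivatives are $O(s^{-q})$. Hence $K_y$ is smooth away from $0$, and a substitution shows that it is homogeneous. In dimension $p\ge q$, the Laplacian of $(\|z\|^2+b^2)^{1-q/2}$ is
$$-(q-2)(\|z\|^2+b^2)^{-1-q/2}\big((p-q)\|z\|^2+pb^2\big)\le0\,,$$
so $K_y\in\cG$. On the sphere we have
$$K_y(x)=\int_0^2s^{q-2}\big(\Gamma(x-sy,s)+\Gamma(x+sy,s)\big)\,\dint s+O(1)\,.$$
With $r:=\|x-y\|+\kappa$, the range $1\le s\le1+r/3$ contributes at least $cr^{3-q}$. Since $q-2<n-1$, the integral of $\|x-z\|^{2-q}$ over $x\in\SS^{n-1}$ is bounded uniformly in $z$. Thus $U_y:=K_y+C$ has the required properties.
\end{proof}

The next lemma replaces a function of small energy by a barrier of small cost.

\begin{lemma}\label{lem:barrier}
Let $p:=\dim V\ge q$, $\eps^{1/m}\le t\le\Lambda_0$, $G\in\cG$, $b\ge0$ and $\|f\|_{BL}\le1/\eps$. If $h\le G+b+f$ on $\SS_V$, then there is a barrier $U$ such that
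$$h\le G+U+C(b+t)\quad\text{on }\SS_V\,,\qquad|U|\le C(\lambda/t)^{p-q+1}D_V(f)\,.$$
\end{lemma}

\begin{proof}
We use induction on $p$. Let $p=q$ and $\phi:=|f|+\|\grad f\|$ on $\SS_V$. Sobolev's pointwise inequality gives
$$f(x)\le C\int_{\SS_V}\phi(y)\,\|x-y\|^{2-q}\,\sigma_V(\dint y)\,,\qquad x\in\SS_V\,.$$
The points with $\|x-y\|<\kappa$ contribute at most $C\kappa/\eps\le Ct$. For the others we use
$$\phi(y)\,\|x-y\|^{2-q}\le\frac\lambda t\,\phi(y)^2\,\|x-y\|^{3-q}+\frac t\lambda\,\|x-y\|^{1-q}\,.$$
The integral of the last term over $\|x-y\|\ge\kappa$ is at most $Ct$. By Lemma \ref{lem:kernel}, the barrier $U:=C\lambda t^{-1}\int\phi(y)^2U_y\,\sigma_V(\dint y)$ satisfies $f\le U+Ct$ on $\SS_V$, and its cost is as asserted.

Let $p>q$. Choose a $t$-dissection of $V$ by Lemma \ref{lem:cut}, apply the induction hypothesis in each wall, and add the resulting barriers. The sum $U'=G'+a'$ has cost at most $C(\lambda/t)^{p-q+1}D_V(f)$. On the unit spheres of all walls, $h\le G+G'+b'$ with $b':=a'+C(b+t)$. In a cell $P$ we have $|h(x)-\ell(x)|\le t\|x\|$. Hence $G+G'+\theta^{-1}(b'+t)e-\ell$ is non-negative on $\partial P$, and by the minimum principle also in $P$. It follows that $h\le G+G'+\theta^{-1}(b'+t)+t$ on $\SS_V$. We take $U:=G'+a'/\theta$.
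\end{proof}

Conversely, a bound on the walls of a dissection produces a good test function.

\begin{lemma}\label{lem:test}
Let $\Lambda\le\Lambda_0$, $G\in\cG$ and $b\ge0$. Suppose that $h\le G+b$ on the unit spheres of all walls of a $\Lambda$-dissection of $\RR^n$. Then there is a function $f$ with
$$h\le G+b/\theta+\eps+f\quad\text{on }\SS^{n-1}\,,\qquad\|f\|_{BL}\le C\lambda\Lambda\,,\qquad D(f)\le C\lambda\Lambda\eps\,.$$
\end{lemma}

\begin{proof}
Fix a cell $P$, and put $P_1:=\overline P\cap\SS^{n-1}$, $\tilde h:=h-\ell$ and $v:=G+\theta^{-1}be-\ell\in\cG$. Then $v\ge\tilde h$ on $\partial P$. We first show that
\begin{equation}\label{eq:bdry}
v(y)\ge\tilde h(x)-C\lambda\Lambda(\|x-y\|+\kappa)\qquad\text{for }x\in P_1\cap\partial P,\ y\in P_1\,.
\end{equation}
Let $u$ be the unit normal of a wall through $x$, oriented towards $P$. For $z\in\overline P\setminus\{0\}$, put
$$\pi z:=z-\frac{e(z)}{e(x)}\,x\,,\quad r:=\big(\|\pi z\|^2+\kappa^2e(z)^2\big)^{1/2}\,,\quad s:=\langle u,z\rangle+\kappa e(z)\,,\quad\beta:=s\log\frac{2e(z)}{\theta s}\,.$$
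Since $\langle u,z\rangle=\langle u,\pi z\rangle\ge0$, we have $\kappa e\le s\le\min\{2r,2e/\theta\}$, and so $0\le\beta\le C\lambda r$. Moreover, $\Delta r\le C/r$ and
$$\Delta\beta=-s^{-1}\|u-a\grad e\|^2\qquad\text{with }a:=\langle u,z\rangle/e(z)\ge0\,.$$
Here $\|u-a\grad e\|\ge\max\{1-a,\theta a\}\ge\theta/2$, where the bound $\theta a$ comes from the scalar product with $x$. Thus $r+C\beta$ is superharmonic in $P$ for a suitable $C$. For $z\in\partial P$, the Lipschitz property of $\tilde h$ gives
$$v(z)\ge\frac{e(z)}{e(x)}\,\tilde h(x)-\Lambda(r+C\beta)(z)\,,$$
and the minimum principle extends this inequality to $\overline P$. As $|\tilde h(x)|\le\Lambda$ and $r(y)\le C\|x-y\|+\kappa$, we obtain \eqref{eq:bdry}.

Let $A:=C_1\lambda\Lambda$ with a sufficiently large constant $C_1$, and define on $P_1$
$$\tilde v(x):=\min_{y\in P_1}\big\{v(y)+A(\|x-y\|+\kappa)e(x)\big\}\,,\qquad f_P:=\max\{\tilde h-\tilde v,0\}\,.$$
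Then $\tilde v$ is $4A$-Lipschitz and $\tilde v\le v+A\kappa\le v+\eps$. By \eqref{eq:bdry}, $f_P$ vanishes on $\partial P$. We extend $f_P$ by zero and put $f:=\sum_Pf_P$. The first two assertions follow.

Suppose that $f_P(x)>0$, and let $y$ attain the minimum. Then $y\notin\partial P$, since otherwise $v(y)\ge\tilde h(y)\ge\tilde h(x)-\Lambda\|x-y\|$ and hence $\tilde v(x)\ge\tilde h(x)$. Let $O$ be the rotation which maps $x$ to $y$ and fixes $\{x,y\}^\perp$ pointwise. It moves no unit vector by more than $\|x-y\|$. For unit vectors $x'$ near $x$ we therefore have
$$\tilde v(x')\le v(Ox')+A(\|x-y\|+\kappa)e(x')\,,$$
with equality at $x'=x$. The right-hand side belongs to $\cG$. Let $E\in G(n,q)$. We have shown that, at each point of the open cone over $\SS_E\cap\{f_P>0\}$, the homogeneous extension of $\tilde v$ is touched from above by a superharmonic function on $E$. Hence it is superharmonic in this cone, that is, $(\Delta_{\SS_E}+q-1)\tilde v\le0$ weakly on $\SS_E\cap\{f_P>0\}$. Testing with $\max\{f_P-\eta,0\}$ and letting $\eta\downarrow0$ gives $\cE_E(f_P,\tilde v)\ge0$. Since $h=f_P+\tilde v+\ell$ on $\{f_P>0\}$, it follows that
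$$\cE_E(f_P,h)\ge\cE_E(f_P,f_P)\ge c\,\|f_P\|_{H^1(\SS_E)}^2\,.$$
For the last inequality, note that on $\SS_E$ the function $f_P$ is supported in a cap of radius $\arccos\theta<\pi/2$. The first Dirichlet eigenvalue of such a cap exceeds $q-1$, which is the value for a hemisphere. We now sum over $P$ and integrate with respect to $\Pi'$. By \eqref{eq:test}, we get $D(f)\le C\eps\|f\|_{BL}$.
\end{proof}

\subsection{Support functions and generating measures}

We are now ready to estimate the distance of the two zonoids.

\begin{theorem}\label{thm:support}
Let $m\in\{2,\ldots,n-1\}$ and $0<\beta<1/m$. There is a constant $c=c(n,\rho,R,\beta)$ such that, for all $\mu,\nu\in\Me(\rho,R)$,
$$\|h_\mu-h_\nu\|_{L^m(\SS^{n-1})}\le c\,d_{BL}\big(S_m(Z_\mu,\cdot),S_m(Z_\nu,\cdot)\big)^\beta\,.$$
\end{theorem}

\begin{proof}
Both sides are weakly continuous in $(\mu,\nu)$. After replacing $\rho$ by $\rho/2$, we may thus assume that $\mu$ and $\nu$ have finite support. Fix an integer $J$ with $1-1/J>m\beta$. Constants may now depend on $J$. Let $\eps^{1/m}\le t\le\Lambda_0$, and put
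$$\Lambda_j:=\Lambda_0\eps^{j/J}\,,\qquad B:=\lambda^{m+1}\eps^{1-1/J}\,.$$
We claim that for $j=0,\ldots,J$ there are a barrier $W_j$ and a function $f_j$ such that
\begin{equation}\label{eq:ind}
h\le W_j+Ct+f_j\,,\quad|W_j|\le CBt^{1-m}\,,\quad\|f_j\|_{BL}\le C\lambda\Lambda_j\,,\quad D(f_j)\le C\lambda\Lambda_j\eps\,.
\end{equation}
For $j=0$ we take $W_0=0$ and $f_0=h$, and use Lemma \ref{lem:energy}.

Suppose that \eqref{eq:ind} holds for some $j<J$, with $W_j=G+a$. Lemma \ref{lem:cut} provides a $\Lambda_{j+1}$-dissection of $\RR^n$ whose walls satisfy $\sum_iD_{V_i}(f_j)\le C\lambda^2\eps^{1-1/J}$. We apply Lemma \ref{lem:barrier} in each wall, where $p-q+1=m-1$, and add the barriers. This gives a barrier $U=G'+a'$ with $|U|\le CBt^{1-m}$ such that
$$h\le G+G'+a'+C(a+t)$$
on the unit spheres of all walls. Lemma \ref{lem:test} now yields $f_{j+1}$, and \eqref{eq:ind} holds for $j+1$ with $W_{j+1}:=W_j+U+C(a+a')$. This proves the claim.

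Since $|f_J|\le C\lambda\eps\le Ct$, we have $h\le W_J+Ct$. The same argument applies to $-h$, so Markov's inequality gives
$$\sigma_{\RR^n}(\{|h|>Ct\})\le CBt^{-m}\,,\qquad\eps^{1/m}\le t\le\Lambda_0\,.$$
As $|h|\le R$, integration over $t$ shows that $\|h\|_{L^m}^m\le C\eps+C\lambda B\le C\eps^{m\beta}$.
\end{proof}

From this we deduce the lower bounds in \eqref{eq:range}.

\begin{theorem}\label{thm:main}
Let $m\in\{2,\ldots,n-1\}$ and $0<\alpha<2/(m(n+2))$, or let $m=1$ and $\alpha=1/n$. There is a constant $c=c(n,\rho,R,\alpha)$ such that, for all $\mu,\nu\in\Me(\rho,R)$,
$$d_{BL}(\mu,\nu)\le c\,d_{BL}\big(S_m(Z_\mu,\cdot),S_m(Z_\nu,\cdot)\big)^\alpha\,.$$
\end{theorem}

\begin{proof}
We use a smoothing argument as in \cite{BL,HS}. For the exponent $2/(n+2)$ which it produces, compare the result of Bobkov and G\"otze \cite{BG} on one-dimensional marginals. Fix a smooth function $\psi\ge0$ on $[0,\infty)$ with $\psi(0)>0$ and support in $[0,1)$. For $0<r\le1$, let $\phi_r$ be the convolution of a function $\phi$ on $\SS^{n-1}$ with the probability kernel proportional to $\psi(\|x-y\|^2/r^2)$. The $l$th power of the spherical Laplacian maps this kernel to a function with $L^1$-norm $O(r^{-2l})$. Hence its multiplier in degree $j$ is $O((1+rj)^{-2l})$ for every $l$. By \eqref{eq:cos},
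\begin{equation}\label{eq:smooth}
\Big|\int\phi_r\,\dint\tau\Big|\le Cr^{s+s'-(n+2)/2}\,\|\phi\|_{H^{s'}}\|h\|_{H^s}\,,\qquad s,s'\in\{0,1\}\,.
\end{equation}
If $\|\phi\|_{BL}\le1$, then $|\phi-\phi_r|\le Cr$ and $\|\phi\|_{H^1}\le C$. Thus $d_{BL}(\mu,\nu)\le Cr+Cr^{s-n/2}\|h\|_{H^s}$, and a suitable choice of $r$ gives
$$d_{BL}(\mu,\nu)\le C\,\|h\|_{H^s}^{2/(n+2-2s)}\,.$$
For $m\ge2$ we take $s=0$ and apply Theorem \ref{thm:support}. For $m=1$ we take $s=1$, since Lemma \ref{lem:energy} then states that $\|h\|_{H^1}^2\le C\eps$.
\end{proof}

For the Prohorov distance, the exponent in \cite[Corollary 3.3]{HTW} is $2^{-m}/((n+1)(n+4))$. It can be improved in the same way.

\begin{corollary}\label{cor:P}
Let $m\in\{2,\ldots,n-1\}$ and $0<\alpha<2/(m(n+4))$, or let $m=1$ and $\alpha=1/(n+2)$. There is a constant $c=c(n,\rho,R,\alpha)$ such that, for all $\mu,\nu\in\Me(\rho,R)$,
$$d_P(\mu,\nu)\le c\,d_{BL}\big(S_m(Z_\mu,\cdot),S_m(Z_\nu,\cdot)\big)^\alpha\,.$$
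The same holds with $d_P$ on the right-hand side.
\end{corollary}

\begin{proof}
If $\phi$ is the indicator function of $A^{2r}$, then $\mathbf 1_A\le\phi_r\le\mathbf 1_{A^{4r}}$. By \eqref{eq:smooth} with $s'=0$, we get $d_P(\mu,\nu)\le4r+Cr^{s-(n+2)/2}\|h\|_{H^s}$, and hence $d_P(\mu,\nu)\le C\|h\|_{H^s}^{2/(n+4-2s)}$. We conclude as before. The last assertion follows from \eqref{eq:BLP}.
\end{proof}

\begin{remark}\rm
By Proposition \ref{prop:ex}, Theorem \ref{thm:support} fails for $\beta>1/m$. For $m\ge2$, Theorem \ref{thm:main} and Corollary \ref{cor:P} fail for $\alpha>2/(m(n-2))$. Here $R/\rho$ is assumed to be large enough, depending on $n$. The case $m=n-1$ of Theorem \ref{thm:support} also follows from \cite[Theorem 1.1]{BMR}, which treats the Hausdorff distance of general convex bodies and includes the endpoint. Our proof does not use that result, and it is specific to zonoids.
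\end{remark}

\section{Intersection}\label{sec:int}

Let $X$ be a weakly stationary hyperplane process of type $(S_r)$ with intensity $\gamma$ and directional distribution $\QQ$. By \cite[Theorem 4.2]{HTW}, the intensity and the directional distribution of $X_{(r)}$ satisfy
\begin{equation}\label{eq:inter}
\gamma_{(r)}\QQ_{(r)}=\frac1{r!}\,\Psi\big((\gamma\QQ)[r]\big)\,.
\end{equation}
The following result replaces the exponentially small exponents of \cite[Theorem 4.6]{HTW} and shows that the true order is $1/(rn)$.

\begin{theorem}\label{thm:int}
Let $r\in\{2,\ldots,n-1\}$, and let $X,X'$ be weakly stationary hyperplane processes of type $(S_r)$ with $\gamma\QQ,\gamma'\QQ'\in\Me(\rho,R)$. If $0<\alpha<2/(r(n+2))$ and $0<\alpha'<2/(r(n+4))$, then
$$d_{BL}(\gamma\QQ,\gamma'\QQ')\le c\,d_{BL}\big(\gamma_{(r)}\QQ_{(r)},\gamma'_{(r)}\QQ'_{(r)}\big)^\alpha\,,\qquad d_P(\gamma\QQ,\gamma'\QQ')\le c\,d_P\big(\gamma_{(r)}\QQ_{(r)},\gamma'_{(r)}\QQ'_{(r)}\big)^{\alpha'}\,,$$
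where $c=c(n,\rho,R,\alpha,\alpha')$. If $R/\rho$ is large enough, neither estimate holds with an exponent above $2/((r-1)(n-1))$, even for Poisson processes.
\end{theorem}

\begin{proof}
For a function $f$ on $\SS^{n-1}$, the function $U\mapsto\int f\,\dint\sigma_U$ on $G(n,n-r)$ has bounded Lipschitz norm at most $C\|f\|_{BL}$. By \eqref{eq:area} and \eqref{eq:inter},
$$d_{BL}\big(S_r(Z_{\gamma\QQ},\cdot),S_r(Z_{\gamma'\QQ'},\cdot)\big)\le C\,d_{BL}\big(\gamma_{(r)}\QQ_{(r)},\gamma'_{(r)}\QQ'_{(r)}\big)\,.$$
The two estimates now follow from Theorem \ref{thm:main}, Corollary \ref{cor:P} and \eqref{eq:BLP}. The last assertion follows from Proposition \ref{prop:ex}\,(c).
\end{proof}

\section{Proximity}\label{sec:prox}

Let $X$ be a weakly stationary $k$-flat process of type $(S_2)$ with $1\le k<n/2$. Its proximity process consists of the common perpendiculars of pairs of flats in general position whose distance is at most a given threshold. By \cite[Theorem 5.4]{HTW}, the intensity measure of this process depends only on the threshold, on $\gamma$ and on the measure $\Xi(\QQ,\QQ)$, where
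$$\Xi(\QQ,\QQ'):=\int_{G(n,k)}\int_{G(n,k)}[L,M]\,\sigma_{(L+M)^\perp}(\cdot)\,\QQ(\dint M)\,\QQ'(\dint L)$$
and $[L,M]$ is the subspace determinant. For the threshold $1$, we denote the intensity of the proximity process by $\pi$ and its directional distribution by $\cR$. We begin with line processes, for which the exponents in \cite[Theorem 5.9]{HTW} are of order $n^{-2}$.

\begin{theorem}\label{thm:prox}
Let $n\ge3$, and let $X,X'$ be weakly stationary line processes of type $(S_2)$ with $\gamma\QQ,\gamma'\QQ'\in\Me(\rho,R)$. If $0<\alpha<1/(n+2)$ and $0<\alpha'<1/(n+4)$, then
$$d_{BL}(\gamma\QQ,\gamma'\QQ')\le c\,d_{BL}(\pi\cR,\pi'\cR')^\alpha\,,\qquad d_P(\gamma\QQ,\gamma'\QQ')\le c\,d_P(\pi\cR,\pi'\cR')^{\alpha'}\,,$$
where $c=c(n,\rho,R,\alpha,\alpha')$. If $R/\rho$ is large enough, neither estimate holds with an exponent above $1/(n-2)$, even for Poisson processes.
\end{theorem}

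\begin{proof}
By \cite[Theorem 5.6]{HTW}, $\pi\cR$ equals $S_2(Z_{\gamma\QQ},\cdot)$ up to a factor depending only on $n$. We apply Theorem \ref{thm:main}, Corollary \ref{cor:P} and Proposition \ref{prop:ex}\,(b) with $m=2$.
\end{proof}

For flats of higher dimension there is no such estimate. The next result extends \cite[Theorem 5.5]{HTW} to the full range.

\begin{theorem}\label{thm:non}
Let $2\le k<n/2$. There are two different probability measures $\QQ_+,\QQ_-$ on $G(n,k)$, with smooth positive densities, such that stationary Poisson $k$-flat processes with a common intensity and these directional distributions have proximity processes with the same intensity measure.
\end{theorem}

\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis and $\mathsf p_L=(p_{ij})$ the orthogonal projection onto $L$. Put
$$g(L):=\big\langle(\wedge^2\mathsf p_L)(e_1\wedge e_2),e_3\wedge e_4\big\rangle=p_{13}p_{24}-p_{14}p_{23}\,.$$
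Then $|g|\le1$, and $g=1/4$ at the span of $e_1+e_3$, $e_2+e_4$, $e_5,\ldots,e_{k+2}$. Let $v\in\SS^{n-1}$. By invariance under the orthogonal group of $v^\perp$, the mean of $\wedge^2\mathsf p_L$ over the $k$-subspaces of $v^\perp$ is a multiple of $\wedge^2\mathsf p_{v^\perp}$. The mean of $g$ over these subspaces is therefore a multiple of $v_1v_3v_2v_4-v_1v_4v_2v_3=0$. Hence the signed measure $\int g(L)\,\sigma_{L^\perp}\,\nu_k(\dint L)$ vanishes. In particular, $\int g\,\dint\nu_k=0$, so $\QQ_\pm:=(1\pm g/2)\nu_k$ are different probability measures.

For fixed $L$, the measure $\int[L,M]\,\sigma_{(L+M)^\perp}\,\nu_k(\dint M)$ is concentrated on $\SS_{L^\perp}$ and invariant under the rotations of $L^\perp$. It thus equals $c\,\sigma_{L^\perp}$, with $c$ independent of $L$. Since $\Xi$ is symmetric and bilinear, we get $\Xi(\QQ_+,\QQ_+)-\Xi(\QQ_-,\QQ_-)=2\,\Xi(\nu_k,g\nu_k)=0$.
\end{proof}

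\appendix
\section{Appendix}

We construct the examples which limit the exponents. On the right-hand sides we use the total variation norm. In view of \eqref{eq:BLP}, the conclusions then apply to both $d_{BL}$ and $d_P$. The construction for (b) and (c) uses the parabolic scaling of Knapp's example in Fourier restriction theory.

\begin{proposition}\label{prop:ex}
Let $m\in\{2,\ldots,n-1\}$, and let $R/\rho$ be sufficiently large, depending on $n$. Suppose that one of the following inequalities holds for all $\mu,\nu\in\Me(\rho,R)$, with some $c,\alpha>0$. Then $\alpha$ is bounded as indicated.
\begin{itemize}
\item[\rm(a)] If $\|h_\mu-h_\nu\|_{L^1}\le c\,\|S_m(Z_\mu,\cdot)-S_m(Z_\nu,\cdot)\|_{TV}^\alpha$, then $\alpha\le1/m$.
\item[\rm(b)] If $d_{BL}(\mu,\nu)\le c\,\|S_m(Z_\mu,\cdot)-S_m(Z_\nu,\cdot)\|_{TV}^\alpha$, then $\alpha\le2/(m(n-2))$.
\item[\rm(c)] If $d_{BL}(\mu,\nu)\le c\,\|\Psi(\mu[m])-\Psi(\nu[m])\|_{TV}^\alpha$, then $\alpha\le2/((m-1)(n-1))$.
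\end{itemize}
\end{proposition}

\begin{proof}
By scaling, it suffices to find examples in one class $\Me(\rho_n,R_n)$.

For (a), let $g=h_{\tau_0}\ne0$ be a smooth even function which vanishes on all coordinate hyperplanes. Let $\mu_0:=\sum_i(\delta_{e_i}+\delta_{-e_i})$, $\mu:=\mu_0+s\tau_0^+$ and $\nu:=\mu_0+s\tau_0^-$, where $s>0$ is small. Then $h_\mu-h_\nu=sg$. In \eqref{eq:test}, subspaces $E$ contained in a coordinate hyperplane do not contribute. The others have $\Pi'$-measure $O(s^{m-1})$, and $|\cE_E(f,g)|\le C\|f\|_\infty$. So the area measures differ by $O(s^m)$ in total variation, which proves (a).

\medskip

{\it The construction for {\rm(b)} and {\rm(c)}.} Write $x=(y,z,x_n)\in\RR^{n-2}\times\RR\times\RR$. For a smooth function $\psi$ supported in the open unit ball of $\RR^{n-2}\times\RR$, let
$$k_\psi(x):=\frac12\int|\langle a,y\rangle+z+bx_n|\,\psi(a,b)\,\dint a\,\dint b\,.$$
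This is $h_\alpha$ for an even measure $\alpha$ with a smooth density, so $k_\psi$ is smooth away from $0$. Fix such a function $\chi\ge0$ which equals $1$ on the ball of radius $1/2$. Let $0<\eta<1$, and let $M\ge n+2$ be an integer to be chosen in terms of $n$ and $\eta$. Choose $\psi$ supported in the ball of radius $1/2$ such that $\psi_M:=\partial_b^M\psi$ is non-zero and $|\psi_M|\le1$. Constants may now depend on these choices. Integration by parts shows that $g:=k_{\psi_M}$ equals $(-x_n)^M\partial_z^Mk_\psi$. Hence its derivatives of order $j\le M$ satisfy
\begin{equation}\label{eq:decay}
\|\partial^jg(x)\|\le C\|x\|^{1-j}\big(|x_n|/\|x\|\big)^{M-j}\,.
\end{equation}

Let $w>0$ be small and $T:=w^{-\eta}$. Let $p$ run through the $N$ points of $Tw\mathbb Z^{n-2}\cap[-1,1]^{n-2}$, so that $N$ is of order $(Tw)^{2-n}$. Define linear maps by
$$B_px:=\big(w(y-x_np),\ z-2\langle p,y\rangle+x_n\|p\|^2,\ w^2x_n\big)\,.$$
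Then $\det B_p=w^n$, $\|B_p\|\le C$, $\|B_p^{-1}\|\le Cw^{-2}$ and $\|\wedge^mB_p\|\le Cw^{m-1}$. Let $\mu_p,\nu_p\ge0$ be the even measures with
$$h_{\mu_p}=N^{-1}(k_\chi+g)\circ B_p\,,\qquad h_{\nu_p}=N^{-1}(k_\chi-g)\circ B_p\,.$$
They are carried by the directions of the vectors
$$\pm B_p^{\top}(a,1,b)=\pm\big(wa-2p,\ 1,\ \|p\|^2-w\langle a,p\rangle+w^2b\big)\,,\qquad\|(a,b)\|<1\,.$$
Put $\mu:=\sum_p\mu_p$ and $\nu:=\sum_p\nu_p$. As $w\to0$, both converge weakly to a measure which depends only on $\chi$. Its support consists of the directions of $\pm(-2p,1,\|p\|^2)$, $p\in[-1,1]^{n-2}$, and these span $\RR^n$. Thus $\mu,\nu\in\Me(\rho_n,R_n)$ for small $w$.

Let $\phi_0$ be the even homogeneous Lipschitz function with $\phi_0(a,1,b)=\psi_M(a,b)$. The functions $w^2\phi_0\circ(B_p^{\top})^{-1}$ have uniformly bounded Lipschitz constants and disjoint supports on $\SS^{n-1}$. The integral of their sum with respect to $\mu-\nu$ is $2w^2\int\psi_M^2$. Therefore
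\begin{equation}\label{eq:lower}
d_{BL}(\mu,\nu)\ge cw^2\,.
\end{equation}

\medskip

{\it Different values of $p$ hardly interact.} Let $p'\ne p$ and $u\in\supp(\mu_{p'}+\nu_{p'})$. We claim that
\begin{equation}\label{eq:far}
\|B_px\|\ge Tw^2|x_n|/10\qquad\text{for }x\in u^\perp\,.
\end{equation}
We may assume that $x_n=1$. Write $B_px=(wy_p,z_p,w^2)$, and note that $z_p-\|y_p\|^2=z-\|y\|^2$ does not depend on $p$. If \eqref{eq:far} fails, then $\|y_p\|\le Tw/10$ and $|z_p|\le Tw^2/10$. Hence $\|y_{p'}\|\ge9Tw/10$ and $z_{p'}\ge\|y_{p'}\|^2/2$. But $x\in u^\perp$ implies $|z_{p'}|\le w\|y_{p'}\|+w^2$, which is a contradiction for $T\ge4$.

Put $\tau_p:=\mu_p-\nu_p$. By \eqref{eq:decay} and \eqref{eq:far}, the $C^{n+2}$-norm of $h_{\tau_p}$ on $\SS_{u^\perp}$ is at most $Cw^{-2(n+2)}T^{n+2-M}$. We choose $M$ so large that this is $O(w^{n^2+n})$. The restriction of $h_{\tau_p}$ to $u^\perp$ is generated by the image $\tau_p^u$ of the measure $\|v|u^\perp\|\,\tau_p(\dint v)$ under $v\mapsto(v|u^\perp)/\|v|u^\perp\|$. Inequality \eqref{eq:cos}, applied in $u^\perp$ with $s=(n+1)/2$, gives $\|\tau_p^u\|_{TV}\le Cw^{n^2+n}$. Moreover, $\Psi(\tau_p,\delta_u,\ldots)=\Psi(\tau_p^u,\delta_u,\ldots)$. In the expansion
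$$\Psi(\mu[m])-\Psi(\nu[m])=\sum_p\sum_{j=0}^{m-1}\Psi(\tau_p,\mu[j],\nu[m-1-j])\,,$$
the terms which involve an index $p'\ne p$ thus have total variation at most $CNw^{n^2+n}\le Cw^{n^2}$ altogether. Hence, in total variation,
\begin{equation}\label{eq:split}
\Psi(\mu[m])-\Psi(\nu[m])=\sum_p\big(\Psi(\mu_p[m])-\Psi(\nu_p[m])\big)+O(w^{n^2})\,.
\end{equation}
By \eqref{eq:area}, the same relation holds for the area measures.

\medskip

{\it Conclusion.} The measures $\mu_p,\nu_p$ have mass $O(1/N)$ and are concentrated within distance $O(w)$ of one pair of antipodal points. So $\Psi(\mu_p[m])$ and $\Psi(\nu_p[m])$ have mass $O(N^{-m}w^{m-1})$, and \eqref{eq:split} yields
$$\|\Psi(\mu[m])-\Psi(\nu[m])\|_{TV}\le CT^{(m-1)(n-2)}w^{(m-1)(n-1)}\,.$$
We compare this with \eqref{eq:lower} and let first $w\to0$ and then $\eta\to0$. This proves (c).

The measure $S_m(Z_{\mu_p},\cdot)$ has a density which is a constant multiple of the trace of $\wedge^m\Hess h_{\mu_p}$, and
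$$\Hess h_{\mu_p}(x)=N^{-1}B_p^{\top}\,\Hess(k_\chi+g)(B_px)\,B_p\,.$$
The same holds for $\nu_p$, with $-g$ in place of $g$. By \eqref{eq:decay} and $\|B_px\|\ge cw^2$, the two densities differ at $x\in\SS^{n-1}$ by at most
$$CN^{-m}w^{2m-2}\|B_px\|^{-m}\big(w^2/\|B_px\|\big)^{M-2}\le CN^{-m}w^{2n-2}\|B_px\|^{-n}\,.$$
The mean of $\|B_px\|^{-n}$ over the sphere is $1/\det B_p=w^{-n}$. Summing over $p$, we obtain
$$\|S_m(Z_\mu,\cdot)-S_m(Z_\nu,\cdot)\|_{TV}\le CN^{1-m}w^{n-2}+Cw^{n^2}\le CT^{(m-1)(n-2)}w^{m(n-2)}\,.$$
Together with \eqref{eq:lower}, this proves (b).
\end{proof}

\begin{remark}\rm
It remains to show that $\alpha(1,n)\le1/(n-1)$. Write $x=(x',x_n)$, and let $g=h_{\tau_0}$ be a smooth even homogeneous function supported in $\{\|x'\|\le|x_n|\}$ with $g(e_n)=1$. For $0<w<1$, the function $h(x):=g(x',wx_n)$ equals $h_\tau$ for an even measure $\tau$ with $\|\tau\|_{TV}\le\|\tau_0\|_{TV}$. Let $\mu:=\mu_0+\tau^+$ and $\nu:=\mu_0+\tau^-$, with $\mu_0$ as above. Since $h(e_n)=w$, we have $d_{BL}(\mu,\nu)\ge cw$. The function $h$ has a bounded Lipschitz constant and is supported in two caps of radius $O(w)$. Hence \eqref{eq:test} gives $d_{BL}(S_1(Z_\mu,\cdot),S_1(Z_\nu,\cdot))\le Cw^{n-1}$.
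\end{remark}

\end{document}
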